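\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsthm,amsmath,bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\dist}{\operatorname{dist}}

\title{Coordination Sequences and Sharp Results on the\\ Onset of Quasi-Polynomial Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a periodic graph, such as the network of bonds in a crystal, the number of vertices at distance $h$ from a fixed vertex is eventually a quasi-polynomial in $h$. This was conjectured in 1996 and proved in 2021, but it has not been known how long one may have to wait. We determine the worst case, up to a constant factor, in every dimension $d$. For connected graphs with $n$ vertices per unit cell and edges only within or between neighboring cells, it has order $n^{d^2+1}$ when $d\geq 2$ and order $n^3$ when $d=1$. For arbitrary directed graphs it has order $n^{(d+1)^2}$. The lower bounds come from an explicit family of hyperplanes that are spanned by short integer vectors and very nearly share a line.
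\end{abstract}

\section{Introduction}

A \emph{periodic graph} of dimension $d\geq 1$ is a graph $\Gamma$ of bounded degree on a vertex set $Q\times\Z^d$, with $Q$ finite, that is invariant under translation by $\Z^d$. We call $n=|Q|$ its \emph{order}. We say it has \emph{range} $L\geq 1$ if $\|\bm x-\bm y\|\leq L$ whenever $(p,\bm x)$ is joined to $(q,\bm y)$.\footnote{We write $\|\cdot\|$ for the maximum norm and $|\cdot|$ for the Euclidean norm, and $0\in\N$. Graphs are undirected unless we say otherwise. All implied constants depend only on the dimension.} Having chosen a root $(o,\bm 0)$, one obtains the \emph{coordination sequence}
\[
s(h):=\#\{\text{vertices at distance exactly $h$ from the root}\},
\]
which crystallographers use to tell structures apart. On the basis of computations with zeolites, Grosse-Kunstleve, Brunner and Sloane \cite{GBS} conjectured that $s(h)$ is eventually a \emph{quasi-polynomial}, that is, a polynomial with periodic coefficients. This was confirmed twenty-five years later:

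\begin{theorem}[Nakamura, Sakamoto, Mase and Nakagawa \cite{NSMN}]\label{thm:NSMN}
For every rooted periodic graph $\Gamma$, directed or not, there is an $M\in\N$ such that $s(h)$ agrees with a quasi-polynomial for all $h\geq M$.
\end{theorem}

We call the least such $M$ the \emph{threshold} and denote it by $M(\Gamma)$. The proof in \cite{NSMN} goes through Hilbert functions and does not estimate it. Neither does Kopczy\'nski's proof \cite{Kop}, which uses automata. Yet a formula fitted to the first terms of a coordination sequence is only a guess until the threshold is bounded, and Inoue and Nakamura \cite{IN1} single this out as the main obstacle to determining these sequences. In \cite{IN2} they give an algorithm that computes an upper bound for any one strongly connected graph from triangulations of an associated polytope. This leaves open how large the threshold can be. We know of no earlier estimate, from above or below, in terms of the size of the unit cell.

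The case $n=1$ is much better understood, since the balls are then iterated sumsets of a finite subset of $\Z^d$. Here Theorem \ref{thm:NSMN} is due to Khovanskii \cite{Kho}, and effective versions appear in \cite{CG,GShW,GSmW}. In particular, the work of Granville, Smith and Walker \cite{GSmW} gives $M(\Gamma)\ll L^{3d}$. One might therefore expect a bound in general whose exponent is linear in $d$. We show that the true exponent is quadratic, and we find it exactly.

\begin{theorem}\label{thm:upper}
Let $\Gamma$ be a connected periodic graph of dimension $d$, order $n$ and range $L$. Then for any root,
\[
M(\Gamma)\ll
\begin{cases}
(nL)^3 & \text{if } d=1,\\
(nL)^{d^2+1} & \text{if } d\geq 2.
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
For every $d$ and all sufficiently large $n$, there is a connected rooted periodic graph $\Gamma$ of dimension $d$, order at most $n$, range $1$ and maximum degree $O(1)$ with
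\[
M(\Gamma)\gg
\begin{cases}
n^3 & \text{if } d=1,\\
n^{d^2+1} & \text{if } d\geq 2.
\end{cases}
\]
\end{theorem}

\begin{rmk}
For any fixed range, then, the worst case has order $n^5$ in two dimensions and $n^{10}$ in three. Some dependence on $L$ is unavoidable, as the Cayley graph of $\Z$ with generators $\pm1,\pm L$ has threshold about $L/2$. Cayley graphs of infinite finitely generated virtually abelian groups are periodic, so Theorem \ref{thm:upper} also applies to the growth functions whose rationality was proved by Benson \cite{Ben}.
\end{rmk}

Theorem \ref{thm:NSMN} allows directed graphs and assumes nothing about connectivity. We settle the question in that generality too, and the answer is different:

\begin{theorem}\label{thm:directed}
Every rooted directed periodic graph of dimension $d$, order $n$ and range $L$ satisfies
\[
M(\Gamma)\ll (nL)^{(d+1)^2}.
\]
For every $d$ and all sufficiently large $n$, there is such a graph of order at most $n$ and range $1$ with $M(\Gamma)\gg n^{(d+1)^2}$.
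\end{theorem}

The quadratic exponent has a geometric explanation. Place the ball of radius $h$ at height $h$ in $\Z^{d+1}$. The resulting set is a finite union of translated simplicial cones, and the counting function settles down above the last point where their walls cross. In a sumset all generators can be combined freely. In a graph, a walk can use only the cycles it meets, so different routes give unrelated cones. Their walls can then be arranged to cross extremely late. In a connected undirected graph a short detour reaches every cycle, so only the walls along the boundary of the ball matter, and this is what lowers the exponent.

Several of our tools for the upper bounds come from earlier work. Curran and Goldmakher \cite{CG} bound the threshold for simplicial sumsets by applying inclusion-exclusion to translated cones and estimating the degree of a generating function, and we use this technique as well. Lemma \ref{lem:round} is the proximity argument of Eisenbrand and Weismantel \cite{EW}. Lemma \ref{lem:normal} is a version for shortest walks of the normal form of Kopczy\'nski and To \cite{KT}, whose possible use in crystallography is noted in \cite{Kop}. Their normal form together with Cramer's rule would already give a bound of the shape $(nL)^{O(d^2)}$. What is new here is the exact exponents, and above all the lower bounds.

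We begin in section \ref{sec:warm} with a one-dimensional example. Section \ref{sec:cones} proves the upper bound for directed graphs, and section \ref{sec:connected} refines it to Theorem \ref{thm:upper}. In section \ref{sec:unions} we construct unions of semigroups whose walls cross late, and in section \ref{sec:graphs} we turn them into graphs, which finishes the proofs of Theorems \ref{thm:lower} and \ref{thm:directed}. Section \ref{sec:end} collects an observation and some questions.

\section{Warm up: A slow graph in dimension one}\label{sec:warm}

A periodic graph is conveniently described by its \emph{quotient graph}. This has vertex set $Q$, and an arc from $p$ to $q$ with \emph{displacement} $\bm v$ whenever $\Gamma$ has an edge from $(p,\bm 0)$ to $(q,\bm v)$. An undirected edge counts as two opposite arcs. Displacements add along walks. The distance from the root to $(q,\bm x)$, which we write as $\dist(q,\bm x)$, is the least length of a walk from $o$ to $q$ with displacement $\bm x$.

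\begin{defn}
For $q\in Q$ set
\[
\Sigma_q(t):=\sum_{\bm x\in\Z^d}t^{\dist(q,\bm x)}
\qquad\text{and}\qquad
\Sigma_\Gamma(t):=\sum_{q\in Q}\Sigma_q(t)=\sum_{h\geq0}s(h)t^h,
\]
omitting vertices that cannot be reached. The \emph{degree} of a rational function is the degree of its numerator minus that of its denominator.
\end{defn}

The degree of a sum is at most the largest degree of a summand. By Theorem \ref{thm:NSMN}, $\Sigma_\Gamma$ is a rational function with a denominator of the form $(1-t^a)^b$. Write it as a polynomial plus a fraction of negative degree. The coefficients of the fraction form a quasi-polynomial for all $h\geq0$, so
\begin{equation}\label{eq:degree}
M(\Gamma)=\max\{0,\ 1+\deg\Sigma_\Gamma\}.
\end{equation}
For lower bounds, the following trick spares us from computing distances to all of $Q$.

\begin{lemma}\label{lem:leaf}
Let $\Gamma'$ be obtained by adding a vertex $q'$ to the quotient graph, together with an edge of displacement $\bm 0$ from $q$ to $q'$. Then $\Sigma_q$ is rational, and
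\[
\max\{M(\Gamma),M(\Gamma')\}\geq\deg\Sigma_q .
\]
\end{lemma}

\begin{proof}
We have $\Sigma_{\Gamma'}-\Sigma_\Gamma=t\Sigma_q$. Now apply \eqref{eq:degree}.
\end{proof}

All our examples are built from \emph{petals}. A petal at a vertex of the quotient graph is a cycle through that vertex whose other vertices are new. A shortest walk never immediately retraces an edge, so unless it ends inside a petal it traverses petals completely. The first example is a race between a slow petal near the root and a slightly faster one far away. Such races are familiar from the study of long optimal walks \cite{HA}.

\begin{proof}[Proof of Theorem \ref{thm:lower} for $d=1$]
Let $k\geq3$. Join the root $o$ to a vertex $f$ by a path of $k$ edges of displacement $0$. Attach at $o$ a petal of length $k$ and displacement $k-1$, and at $f$ a petal of length $k+1$ and displacement $k$, using edges of displacement $0$ or $1$. The resulting periodic graph has order $3k$, and it is connected since $k-1$ and $k$ are coprime. Put
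\[
\lambda(x):=\min\{k|i|+(k+1)|j| : i,j\in\Z,\ (k-1)i+kj=x\}.
\]
Then $\dist(f,x)=k+\lambda(x)$. Likewise $\dist(o,x)=2k+\lambda(x)$, except on the set $X$ of those $x=(k-1)i$ with $k|i|<2k+\lambda(x)$, where the distance is $k|i|$.

Each petal has length at least $(k+1)/k$ times its displacement. Trading $k$ slow petals for $k-1$ fast ones saves one step. Hence
\[
k|i|-|i|/k\ \leq\ \lambda\big((k-1)i\big)\ \leq\ k|i|-\lfloor |i|/k\rfloor ,
\]
so $X$ is finite and contains $(k-1)k^2$. It follows that
\[
t^k\Sigma_f(t)-\Sigma_o(t)=\sum_{x\in X}\Big(t^{2k+\lambda(x)}-t^{\dist(o,x)}\Big)
\]
is a polynomial. The first exponent in each summand is the larger, so its top term does not cancel and its degree is at least $k^3+k$. Thus one of $\Sigma_f,\Sigma_o$ has degree at least $k^3$. Lemma \ref{lem:leaf} now gives a graph of order at most $3k+1$ with threshold at least $k^3$.
\end{proof}

\section{Shortest walks and cones: Proof of the upper bound in Theorem \ref{thm:directed}}\label{sec:cones}

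In this section $\Gamma$ may be directed. Put $N:=nL$. The \emph{height} of a point is its first coordinate, and the \emph{series} of a set $Y$ of integer points is
\[
Y(t):=\sum_{\bm y\in Y}t^{\operatorname{height}(\bm y)} .
\]
We study the sets
\[
\C_q:=\{(h,\bm x)\in\Z\times\Z^d:\dist(q,\bm x)\leq h\}.
\]
Since $\Sigma_q(t)=(1-t)\C_q(t)$, it follows from \eqref{eq:degree} that we need only bound $\deg\C_q(t)$ for each $q$.

We first cover $\C_q$ by cones with low apexes, and then see how late their walls can cross. For the first step we use the Steinitz lemma in the form proved by Grinberg and Sevast'yanov \cite{GS}: a finite list of vectors in $\R^d$ of norm at most $N$ that sum to zero can be ordered so that every partial sum has norm at most $dN$. Set
\[
B:=(4dN+1)^d+d\ll N^d .
\]

\begin{lemma}\label{lem:round}
Let $(\bm v_c)$ be a finite family in $\Z^d$ with $\|\bm v_c\|\leq N$. Suppose $\sum m_c\bm v_c=\sum m^*_c\bm v_c$, where the $m_c$ are integers and the $m^*_c$ are reals, at most $d$ of them nonzero. Then there are integers $m'_c$, each lying between $m_c$ and $m_c^*$ inclusive, such that
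\[
\sum m'_c\bm v_c=\sum m_c\bm v_c
\qquad\text{and}\qquad
\sum|m'_c-m^*_c|\leq B .
\]
\end{lemma}

\begin{proof}
The vector $m$ satisfies every requirement but the last. Among all such vectors choose $m'$ to minimize $\sum|z_c|$, where $z_c:=m'_c-m_c^*$. List $\lfloor|z_c|\rfloor$ copies of $\operatorname{sgn}(z_c)\bm v_c$ for each $c$, together with the at most $d$ fractional multiples left over. The list sums to zero, so we may order it by the Steinitz lemma. After deleting the fractional terms, all partial sums are integer points of norm at most $2dN$. If $(4dN+1)^d$ or more terms remained, two partial sums (counting the empty one) would coincide. Subtracting the block between them from $m'$ would decrease $\sum|z_c|$, a contradiction.
\end{proof}

A \emph{cycle} is a closed walk of positive length in the quotient graph that repeats no vertex apart from its endpoints. A cycle $c$ has length $\ell_c\leq n$ and displacement $\bm v_c$ with $\|\bm v_c\|\leq N$. It can be inserted into any walk that it meets, and every closed walk breaks up into cycles.

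\begin{lemma}\label{lem:normal}
Every reachable vertex is reached by a shortest walk of the following form. It is obtained from a walk $W_0$ of length at most $n^2$ by inserting cycles that meet $W_0$. Counted with multiplicity, all but at most $B$ of these belong to a set $\sigma$ of cycles with linearly independent displacements.
\end{lemma}

\begin{proof}
Take a shortest walk and cut it at its first visit to each vertex of $Q$. This gives at most $n$ pieces. Erase cycles from each piece until it is a path. What remains is a walk $W_0$ of length at most $n^2$ visiting the same vertices. Say the cycle $c$ was erased $m_c$ times, and consider from now on only those $c$ with $m_c>0$.

Minimize $\sum m_c^*\ell_c$ over real $m^*\geq0$ with $\sum m^*_c\bm v_c=\sum m_c\bm v_c$. The minimum is attained at a vertex of the feasible region, so we may assume that the support $\sigma$ of $m^*$ has linearly independent displacements. Let $m'\geq0$ be given by Lemma \ref{lem:round}. The vector $m^*+m-m'$ is feasible, whence $\sum m'_c\ell_c\leq\sum m_c\ell_c$. Inserting $m'_c$ copies of each $c$ into $W_0$ therefore gives a shortest walk, and $\sum_{c\notin\sigma}m'_c\leq B$.
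\end{proof}

The second step rests on two elementary facts about polyhedra. Call a subset of $\Z^D$ \emph{periodic} if it is a union of cosets of a subgroup of finite index.

\begin{lemma}\label{lem:count}
Let $\Pi\subset\R^D$ be a rational polyhedron whose part below any given height is bounded, and let $Y\subseteq\Z^D$ be periodic. If every vertex of $\Pi$ has height at most $T$, then the series of $\Pi\cap Y$ is a rational function of degree at most $T$.
\end{lemma}

\begin{proof}
Triangulate the closed cone spanned by $\Pi\times\{1\}$ without adding new rays. This partitions $\Pi$ into cells whose points are uniquely of the form $\bm p+\sum\lambda_j\bm u_j$ with all $\lambda_j>0$. Here $\bm p$ ranges over a relatively open simplex spanned by vertices of $\Pi$, and the $\bm u_j$ are rational vectors of heights $h_j>0$. Rescale the $\bm u_j$ so that they are integer periods of $Y$. The points of $Y$ in the cell then have series $R(t)/\prod(1-t^{h_j})$, where $R$ counts those with all $\lambda_j\leq1$. Since $\deg R\leq T+\sum h_j$, the lemma follows.
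\end{proof}

\begin{lemma}\label{lem:cross}
Let $\Lambda$ be a lattice of covolume $\Delta$ in a Euclidean space of dimension $D$. Suppose $\bm y$ is the only common point of $D$ affine hyperplanes. Suppose each of them passes within distance $\rho$ of the origin and is parallel to $D-1$ independent vectors of $\Lambda$ of length at most $R$. Then
\[
|\bm y|\leq D\rho\,R^{D(D-1)}\Delta^{1-D}.
\]
\end{lemma}

\begin{proof}
The cross product of the $D-1$ vectors is a normal of length at most $R^{D-1}$, and it lies in $\Delta\Lambda^*$, where $\Lambda^*$ is the dual lattice. The $D$ normals are independent, so their determinant is at least $\Delta^{D-1}$ in absolute value. The unit normals therefore have determinant at least $\delta:=\Delta^{D-1}R^{-D(D-1)}$ in absolute value. By Hadamard's inequality the vectors of their dual basis have length at most $1/\delta$. The coordinates of $\bm y$ in that basis are at most $\rho$ in absolute value.
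\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:directed}]
Write $\bm e:=(1,\bm 0)$. By Lemma \ref{lem:normal}, $\C_q$ is a union of sets
\[
\bm a+\N\bm e+\sum_{c\in\sigma}\N(\ell_c,\bm v_c)
\]
with linearly independent generators and $|\bm a|\ll N^2+NB\ll N^{d+1}$. There are finitely many such sets. Complete the generators to a basis of $\R^{d+1}$ using unit coordinate vectors. We see that each set is the intersection of a periodic set with a polyhedron, cut out by hyperplanes that pass through $\bm a$ and are spanned by integer vectors of length $O(N)$.

By inclusion-exclusion, $\C_q(t)$ is a signed sum of the series of intersections of these sets. Lemma \ref{lem:cross} with $\Lambda=\Z^{d+1}$ shows that the vertices of the corresponding polyhedra have height $\ll N^{d+1}N^{d(d+1)}=N^{(d+1)^2}$. Now apply Lemma \ref{lem:count}.
\end{proof}

\section{Connected graphs: Proof of Theorem \ref{thm:upper}}\label{sec:connected}

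Now let $\Gamma$ be undirected and connected. We will see that a shortest walk must consist almost entirely of the fastest cycles in its direction. This lets us apply Lemma \ref{lem:cross} in dimension $d$ instead of $d+1$.

Let $P$ be the convex hull of the points $\bm v_c/\ell_c$, known as the velocity or growth polytope \cite{Fri,IN1}. It is symmetric about the origin because cycles can be reversed. It has nonempty interior because the $\bm v_c$ generate $\Z^d$. Thus the cones $K_F$ spanned by the facets $F$ of $P$ cover $\R^d$, and any intersection of them is a face of each.

Fix a facet $F$, and let $\phi$ be the linear form equal to $1$ on $F$. Then $|\phi(\bm v_c)|\leq\ell_c$ for every cycle $c$. Call $c$ \emph{tight} if $\phi(\bm v_c)=\ell_c$. The displacements of the tight cycles generate the cone $K_F$, and they generate a subgroup of $\Z^d$ of some finite index $\Delta$. Since $\phi$ is integer-valued on this subgroup,
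\begin{equation}\label{eq:gap}
\ell_c-\phi(\bm v_c)\geq1/\Delta\qquad\text{whenever $c$ is not tight.}
\end{equation}
Fix also $q\in Q$ and a spanning tree of the quotient graph. Let $\pi$ be the path from $o$ to $q$ in the tree, let $\bm z$ be its displacement, and put $\delta(\bm x):=\dist(q,\bm x+\bm z)$.

\begin{lemma}\label{lem:tight}
Let $\bm x\in K_F\cap\Z^d$, and take a shortest walk to $(q,\bm x+\bm z)$ as in Lemma \ref{lem:normal}. Counted with multiplicity, at most $B+4n\Delta$ of the inserted cycles are not tight.
\end{lemma}

\begin{proof}
Follow $W_0$ by the reverse of $\pi$, and break this closed walk into cycles. Together with the inserted cycles, these give multiplicities $m_c$ with
\[
\sum m_c\bm v_c=\bm x\qquad\text{and}\qquad\sum m_c\ell_c\leq\delta(\bm x)+n .
\]
By Carath\'eodory's theorem, $\bm x=\sum m^*_c\bm v_c$ with $m^*\geq0$ supported on at most $d$ tight cycles. Let $m'\geq0$ be given by Lemma \ref{lem:round}.

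A tour around the spanning tree has length at most $2n$ and displacement $\bm 0$, and it meets every cycle. Insert $m'_c$ copies of each $c$ into this tour and then follow $\pi$. This shows that $\delta(\bm x)\leq\sum m'_c\ell_c+3n$. Therefore
\[
4n\ \geq\ \sum(m_c-m'_c)\ell_c\ =\ \sum(m_c-m'_c)\big(\ell_c-\phi(\bm v_c)\big).
\]
Tight cycles contribute nothing to the last sum. For the others $m_c^*=0$, so $m_c\geq m'_c$. By \eqref{eq:gap}, the sum of $m_c-m'_c$ over these cycles is at most $4n\Delta$. The sum of $m'_c$ over them is at most $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Given $\bm x$ as in the lemma, insert into $W_0$ all the cycles of the walk except the tight members of $\sigma$, and call the set of these exceptions $\sigma'$. The result is a walk of length $k\leq n^2+n(2B+4n\Delta)$ and displacement $\bm b+\bm z$, say. Since $\bm b$ is the displacement of a closed walk of length at most $k+n$, we have $|\phi(\bm b)|\leq k+n$. Thus
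\begin{equation}\label{eq:rho}
k,\ |\bm b|,\ |\phi(\bm b)|\ \ll\ \rho:=N^{d+1}+N^2\Delta .
\end{equation}
The set
\begin{equation}\label{eq:piece}
\Big\{(h,\bm y)\in\Z^{d+1}:\ \bm y\in\bm b+\sum_{c\in\sigma'}\N\bm v_c,\quad h\geq k+\phi(\bm y-\bm b)\Big\}
\end{equation}
contains $(h,\bm x)$ for every $h\geq\delta(\bm x)$, and all its points satisfy $h\geq\delta(\bm y)$.

Let $\C:=\{(h,\bm x):\delta(\bm x)\leq h\}$, a horizontal translate of $\C_q$. We have shown that above $K_F$ it coincides with a finite union of sets \eqref{eq:piece}. Apply inclusion-exclusion, first to the cones $K_F$ and then to these unions. This expresses $\C(t)$ as a signed sum of series, each belonging to the intersection of a periodic set with a polyhedron
\[
\{(h,\bm y):\bm y\in\Pi,\ h\geq\phi(\bm y)+\gamma\}.
\]
In each term there is a single facet $F$, with its associated $\phi$, $\Delta$ and $\rho$, such that $|\gamma|\ll\rho$ and $\Pi$ is the intersection of a face of $K_F$ with some cones $\bm b+\sum_{c\in\sigma'}\R_{\geq0}\bm v_c$. The vertices of this polyhedron have heights $\phi(\bm y)+\gamma$, where $\bm y$ is a vertex of $\Pi$.

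Each $\sigma'$ extends to a basis consisting of displacements of tight cycles. So $\Pi$ is cut out by hyperplanes that are spanned by such displacements and pass through $\bm 0$ or one of the points $\bm b$. Transport everything to the graph of $\phi$ in $\R^{d+1}$ by the map $\bm y\mapsto(\phi(\bm y),\bm y)$. Tight cycles become the vectors $(\ell_c,\bm v_c)$, which have length $O(N)$ and generate a lattice of covolume at least $\Delta$. By \eqref{eq:rho} and Lemma \ref{lem:cross}, every vertex $\bm y$ of $\Pi$ satisfies
\[
|\phi(\bm y)|\ \ll\ \rho\,N^{d(d-1)}\Delta^{1-d}\ =\ N^{d^2+1}\Delta^{1-d}+N^{d^2-d+2}\Delta^{2-d}.
\]
Since $1\leq\Delta\ll N^d$, the right hand side and $\gamma$ are both $O(N^{d^2+1})$ if $d\geq2$, and both $O(N^3)$ if $d=1$. Lemma \ref{lem:count} completes the proof.
\end{proof}

\section{Unions of semigroups that settle late}\label{sec:unions}

Both upper bounds multiply two worst cases: walls that lie far from the origin, and walls that almost share a line. We now show that the two can occur together. Fix $D\geq2$, and put
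\[
\bm e:=(1,0,\ldots,0)
\qquad\text{and}\qquad
\K:=\{\bm y\in\R^D:y_1>|y_j|\text{ for all }j\geq2\}.
\]
Our semigroups always contain $\bm 0$.

\begin{prop}\label{prop:union}
There is a constant $c=c(D)>0$ with the following property. For all large integers $k$ and each $\theta\in\{1,k\}$, there is a set $U\subset\Z^D$ such that:
\begin{itemize}
\item $U$ is a union of at most $D$ semigroups, each generated by $O(1)$ integer vectors in $\K$ of length $O(k)$, one of which is $\theta\bm e$;
\item $U(t)$ is not a rational function of degree less than $c\,\theta k^{D^2}$.
\end{itemize}
\end{prop}

The walls are supplied by the next lemma, which shows that the exponent of $R$ in Lemma \ref{lem:cross} cannot be improved.

\begin{lemma}\label{lem:forms}
There exist $\bm r\in\K$ and, for each integer $k\geq1$, a basis $\bm r_1,\ldots,\bm r_D$ of $\Z^D$ with dual basis $\nu_1,\ldots,\nu_D$, such that as $k\to\infty$:
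\begin{enumerate}
\item[(a)] $k^{-(D-1)^2}\bm r_i\to\epsilon_i\bm r$, where the signs $\epsilon_i=\pm1$ are not all negative;
\item[(b)] $k^{1-D}\nu_i$ converges to a linear form $\nu_i^*$ with $\nu_i^*(\bm e)>0$;
\item[(c)] $\ker\nu_i$ contains integer vectors $\bm w_{i,1},\ldots,\bm w_{i,D-1}$ such that the $k^{-1}\bm w_{i,j}$ converge to linearly independent vectors in $\K$, of which $\bm r$ is a combination with positive coefficients.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $K:=k^{D-1}$. The forms
\[
\mu_1:=y_1-Ky_2+\sum_{j=3}^Dk^{j-2}y_j,\qquad
\mu_i:=y_i-Ky_{i+1}\quad(1<i<D),\qquad
\mu_D:=y_D
\]
have a unitriangular matrix, so they are a basis of the dual of $\Z^D$. For any integer $\tau$, so are
\[
\nu_1:=\mu_1,\qquad
\nu_i:=\mu_i+\tau\mu_1\quad(1<i<D),\qquad
\nu_D:=\mu_D-\sum_{i<D}\nu_i .
\]
The coefficients of all these forms are polynomials in $k$ of degree less than $D$. Call a form \emph{full} if its $D$ coefficients are linearly independent polynomials. The form $\mu_1$ is full, as its coefficients are $1,-k^{D-1},k,\ldots,k^{D-2}$. Hence any fixed form plus a sufficiently large positive or negative multiple of $\mu_1$ is full. For $D\geq3$ we can therefore fix $\tau$, independent of $k$, so that every $\nu_i$ is full. For $D=2$ the form $\nu_2=-y_1+(k+1)y_2$ is already full.

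Thus there are invertible integer matrices $A_i$, independent of $k$, with
\[
\nu_i(\bm y)=\sum_{j=1}^Dk^{j-1}(A_i\bm y)_j .
\]
It follows that $\nu_i/K$ tends to the nonzero form $\nu_i^*(\bm y):=(A_i\bm y)_D$. Since $\sum\nu_i=y_D$, we have $\sum\nu^*_i=0$. Writing $\bm e_j$ for the unit coordinate vectors, the integer vectors
\begin{equation}\label{eq:kernel}
\det(A_i)\,A_i^{-1}(k\bm e_j-\bm e_{j+1})\qquad(1\leq j<D)
\end{equation}
lie in $\ker\nu_i$, and after division by $k$ they converge to a rational basis of $\ker\nu_i^*$.

Let $(\bm r_i)$ be the basis dual to $(\nu_i)$. The numbers $\mu_j(\bm r_i)$ do not depend on $k$, and $\mu_D(\bm r_i)=1$. Solving the triangular system from the bottom, we find that the $j$th coordinate of $\bm r_i$ is $(1+o(1))K^{D-j}$. Hence $k^{-(D-1)^2}\bm r_i\to\bm e$ for every $i$.

Next we make a fixed change of coordinates. Choose a nonzero $\bm u\in\Z^{D-1}$ with $\nu_i^*(1,\bm u)\neq0$ for all $i$. The map
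\[
(h,\bm x)\longmapsto\big(h-\langle\bm u,\bm x-h\bm u\rangle,\ \bm x-h\bm u\big)
\]
is an automorphism of $\Z^D$. It sends $(1,\bm u)$ to $\bm e$, and it sends $\bm e$ to $\bm r:=(1+|\bm u|^2,-\bm u)\in\K$. Transport all our vectors and forms by this map. The numbers $\nu_i^*(\bm e)$ are now nonzero and sum to zero. Let $\epsilon_i$ be their signs, and multiply $\nu_i$ and $\bm r_i$ by $\epsilon_i$. This gives (a) and (b).

Finally, $\bm r\in\ker\nu_i^*$, because $\nu_i(\bm r_j)=0$ for $j\neq i$. Choose a rational basis of $\ker\nu_i^*$ whose average is $\bm r$ and whose members are so close to $\bm r$ that they lie in $\K$. After scaling by a positive integer, its members are integer combinations of the limits coming from \eqref{eq:kernel}. The same combinations of the vectors \eqref{eq:kernel} satisfy (c).
\end{proof}

We now line each wall with a thick layer of holes, copied from the gaps of a numerical semigroup with two generators.

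\begin{proof}[Proof of Proposition \ref{prop:union}]
Let $k$ be large. Let $E_i$ be the semigroup of all integer points in the cone spanned by $\bm w_{i,1},\ldots,\bm w_{i,D-1}$. It is generated by these vectors and the nonzero integer points of the half-open parallelepiped they span. That parallelepiped has volume $O(k^{D-1})$, while the lattice $\Z^D\cap\ker\nu_i$ has covolume $|\nu_i|\gg k^{D-1}$. So $E_i$ has $O(1)$ generators, all in $\K$ and of length $O(k)$.

Choose $\bm p_i\in\Z^D$ with $\nu_i(\bm p_i)=1$. By subtracting multiples of the $\bm w_{i,j}$, we may assume that $\bm p_i-\bm e/\nu_i(\bm e)$ lies in the parallelepiped. Then $\bm p_i\in\K$ and $|\bm p_i|\ll k$. Define
\[
S_i:=E_i+\N\theta\bm e+\N(\bm p_i+k\bm e)
\qquad\text{and}\qquad
T_i:=E_i+\N\theta\bm e+\N\bm p_i .
\]
Since $\theta$ divides $k$, we have $S_i\subseteq T_i$. The image $\nu_i(S_i)$ is generated by the coprime integers
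\[
\alpha_i:=\theta\nu_i(\bm e)\asymp\theta k^{D-1}
\qquad\text{and}\qquad
\beta_i:=k\nu_i(\bm e)+1\asymp k^D .
\]
We claim that the set
\[
Y:=\bigcap_{i=1}^D\,(T_i\setminus S_i)
\]
is finite and contains a point of height $\gg\theta k^{D^2}$.

Our choice of $\bm p_i$ ensures that $\alpha_i\bm p_i-\theta\bm e\in E_i$. So every element of $T_i$ lies in $E_i+a\theta\bm e+b\bm p_i$ for some $a,b\in\N$ with $b<\alpha_i$. If $a\theta\geq bk$, that element belongs to $S_i$. Hence $\nu_i$ is bounded on $T_i\setminus S_i$. As the $\nu_i$ form a basis, $Y$ is finite.

Now put $\bm y:=\sum g_i\bm r_i$, where
\[
g_i:=
\begin{cases}
\alpha_i\beta_i-\alpha_i-\beta_i & \text{if }\epsilon_i=1,\\
1 & \text{if }\epsilon_i=-1.
\end{cases}
\]
In the first case $g_i$ is the Frobenius number of $\alpha_i$ and $\beta_i$. So in both cases $\nu_i(\bm y)=g_i\notin\N\alpha_i+\N\beta_i$, and $\bm y\notin S_i$. By (a),
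\[
\bm y=\lambda\big(\bm r+o(1)\big),
\qquad\text{where}\qquad
\lambda:=k^{(D-1)^2}\sum_{\epsilon_i=1}g_i\asymp\theta k^{D^2}.
\]
To see that $\bm y\in T_i$, write $g_i=a\alpha_i+b$ with $0\leq a<\beta_i$ and $0\leq b<\alpha_i$. The vector $a\theta\bm e+b\bm p_i$ has length $O(\theta k^D)=o(\lambda)$. Hence $\bm y-a\theta\bm e-b\bm p_i$ is an integer point of $\ker\nu_i$ of the form $\lambda(\bm r+o(1))$. By (c), its coordinates with respect to the $\bm w_{i,j}$ are positive for large $k$, so it lies in $E_i$. Thus $\bm y\in Y$, and the claim is proved.

It follows that $Y(t)$ is a polynomial of degree at least $c\,\theta k^{D^2}$ for some $c>0$. On the other hand, expanding $\bm 1_Y=\prod(\bm 1_{T_i}-\bm 1_{S_i})$ gives a signed sum of indicator functions of $D$-fold intersections. By inclusion-exclusion, each of these is a signed sum of indicator functions of unions of at most $D$ of the $S_i$ and $T_i$. The series of these unions cannot all be rational of degree less than $\deg Y(t)$, and we let $U$ be one that is not.
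\end{proof}

\section{From semigroups to graphs: Proof of Theorems \ref{thm:lower} and \ref{thm:directed}}\label{sec:graphs}

A semigroup is modeled by a vertex carrying one petal for each generator, and a union by letting the walk choose among several such vertices. For directed graphs nothing more is needed.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:directed}]
Take $U$ from Proposition \ref{prop:union} with $D=d+1$ and $\theta=1$. The quotient graph has a root $o$, a vertex $f$, and a vertex $c_i$ for each of the semigroups making up $U$. There are arcs $o\to c_i\to f$ of displacement $\bm 0$. For each generator $(\ell,\bm v)\neq\bm e$ of the $i$th semigroup, attach at $c_i$ a directed petal of length $\ell$ and displacement $\bm v$. Since $\|\bm v\|<\ell$, this can be done with range $1$. The order is $O(k)$.

Every one of the semigroups has $\bm e$ as a generator, so $\dist(f,\bm x)\leq h+2$ if and only if $(h,\bm x)\in U$. Hence
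\[
\Sigma_f(t)=t^2(1-t)U(t).
\]
By Lemma \ref{lem:leaf} this function is rational, so its degree is $\gg k^{(d+1)^2}$. The same lemma gives the required graph once we take $k$ to be a small constant multiple of $n$.
\end{proof}

In an undirected graph a walk can run backward along petals and can mix different semigroups. We neutralize both possibilities by providing a bypass, which reaches every point with a delay of exactly one step.

\begin{proof}[Proof of Theorem \ref{thm:lower} for $d\geq2$]
Take $U$ from Proposition \ref{prop:union} with $D=d$ and $\theta=k$. The quotient graph has vertices $o,a,b,f$, and a vertex $c_i$ for each of the semigroups making up $U$. Its edges are as follows:
\begin{itemize}
\item edges $oc_i$, $c_if$, $oa$, $ab$ and $bf$ of displacement $\bm 0$, which we call \emph{links};
\item loops at $b$ realizing every nonzero displacement in $\{-1,0,1\}^d$;
\item for each generator $\bm g$ of the $i$th semigroup, a petal at $c_i$ of length $g_1$, whose edges have displacements in $\{1\}\times\{-1,0,1\}^{d-1}$ summing to $\bm g$.
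\end{itemize}
This periodic graph has range $1$, order $O(k)$ and maximum degree $O(1)$. It is connected, because the quotient graph is connected and so is the subgraph on $\{b\}\times\Z^d$. We claim that
\begin{equation}\label{eq:distf}
\dist(f,\bm x)=
\begin{cases}
\|\bm x\|+2 & \text{if }\bm x\in U\cup(-U),\\
\|\bm x\|+3 & \text{otherwise.}
\end{cases}
\end{equation}

The route through $a$ and $b$ has length $\|\bm x\|+3$. If $\pm\bm x\in U$, then a route through the petals at some $c_i$ has length $|x_1|+2=\|\bm x\|+2$.

Conversely, every walk to $(f,\bm x)$ uses at least two links and at least $\|\bm x\|$ other edges. Suppose it has length exactly $\|\bm x\|+2$ and $\bm x\neq\bm 0$. Then it goes from $o$ to some $c_i$, makes a closed walk of length $\|\bm x\|$ in the petals at $c_i$, and goes on to $f$. Along this closed walk, some coordinate changes by $+1$ at every step or by $-1$ at every step. In particular no edge is immediately retraced, so the walk consists of complete petals. Since $|g_j|<g_1$ for $j\geq2$, the coordinate in question must be the first. So the petals are all traversed forward or all backward, and $\pm\bm x\in U$. This proves \eqref{eq:distf}.

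The series $Z(t):=\sum_{\bm x\in\Z^d}t^{\|\bm x\|}$ has degree at most $0$, since its coefficients are polynomial from $h=1$ on. On $U$ the norm $\|\cdot\|$ equals the height, and $U\cap(-U)=\{\bm 0\}$. Thus \eqref{eq:distf} gives
\[
\Sigma_f(t)=t^3Z(t)+t^2(1-t)\big(2U(t)-1\big).
\]
By Lemma \ref{lem:leaf} this function is rational, and so is $U(t)$. Proposition \ref{prop:union} then shows that $\deg\Sigma_f\gg k^{d^2+1}$. We finish by applying Lemma \ref{lem:leaf} with $k$ a small constant multiple of $n$.
\end{proof}

\section{Conclusions: summary, an observation, and questions}\label{sec:end}

Among periodic graphs of fixed dimension $d$, fixed range and order at most $n$, we have found that the largest threshold has order
\begin{itemize}
\item $n^3$ for connected undirected graphs with $d=1$,
\item $n^{d^2+1}$ for connected undirected graphs with $d\geq2$, and
\item $n^{(d+1)^2}$ for directed graphs.
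\end{itemize}

Once a period of the quasi-polynomial is known, Theorem \ref{thm:upper} bounds the number of terms needed to determine a coordination sequence. The period cannot be dispensed with, as a trick going back to Stockmeyer and Meyer \cite{SM} shows. In the last construction, use one vertex $c_p$ for each prime $p\leq k$, carrying a single petal of length $p$ and displacement $p\bm e$. Replace $f$ by two vertices. The first is linked to $a$, to $b$ and to every petal vertex. The second is linked to the same vertices except the $c_p$. Counting links as before, the distances to the two vertices agree except at the nonzero multiples of $\big(\prod_{p\leq k}p\big)\bm e$. Now attach a leaf to one or the other. By the prime number theorem, this gives two connected graphs of the same order $n$ whose coordination sequences first differ at
\[
h=\exp\Big((1+o(1))\sqrt{n\log n}\Big).
\]

Our examples have little symmetry and contain many crossing edges. We do not know the right exponent for Cayley graphs of virtually abelian groups, or for the graphs of periodic tilings of the plane. Nor do we know it for strongly connected directed graphs, where our results place it between $d^2+1$ and $(d+1)^2$. The proof of Lemma \ref{lem:tight} breaks down there, because a short tour of the quotient graph need not have displacement $\bm 0$.

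\begin{thebibliography}{99}

\bibitem{Ben} M. Benson, \emph{Growth series of finite extensions of $\Z^n$ are rational}, Invent. Math. 73 (1983), 251--269.

\bibitem{CG} M. J. Curran and L. Goldmakher, \emph{Khovanskii's theorem and effective results on sumset structure}, Discrete Anal. 2021, Paper No. 27.

\bibitem{EW} F. Eisenbrand and R. Weismantel, \emph{Proximity results and faster algorithms for integer programming using the Steinitz lemma}, ACM Trans. Algorithms 16 (2020), Article 5.

\bibitem{Fri} T. Fritz, \emph{Velocity polytopes of periodic graphs and a no-go theorem for digital physics}, Discrete Math. 313 (2013), 1289--1301.

\bibitem{GShW} A. Granville, G. Shakan and A. Walker, \emph{Effective results on the size and structure of sumsets}, arXiv:2105.09181.

\bibitem{GSmW} A. Granville, J. Smith and A. Walker, \emph{Improved stability for the size and structure of sumsets}, arXiv:2406.03275.

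\bibitem{GS} V. S. Grinberg and S. V. Sevast'yanov, \emph{Value of the Steinitz constant}, Funct. Anal. Appl. 14 (1980), 125--126.

\bibitem{GBS} R. W. Grosse-Kunstleve, G. O. Brunner and N. J. A. Sloane, \emph{Algebraic description of coordination sequences and exact topological densities for zeolites}, Acta Cryst. A52 (1996), 879--889.

\bibitem{HA} M. Hartmann and C. Arguelles, \emph{Transience bounds for long walks}, Math. Oper. Res. 24 (1999), 414--439.

\bibitem{IN1} T. Inoue and Y. Nakamura, \emph{Ehrhart theory on periodic graphs}, Algebr. Comb. 7 (2024), 969--1010.

\bibitem{IN2} T. Inoue and Y. Nakamura, \emph{Ehrhart theory on periodic graphs II: Stratified Ehrhart ring theory}, Algebr. Comb. 8 (2025), 1193--1232.

\bibitem{Kho} A. G. Khovanskii, \emph{Newton polyhedron, Hilbert polynomial, and sums of finite sets}, Funct. Anal. Appl. 26 (1992), 276--281.

\bibitem{Kop} E. Kopczy\'nski, \emph{Coordination sequences of periodic structures are rational via automata theory}, arXiv:2307.15803.

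\bibitem{KT} E. Kopczy\'nski and A. W. To, \emph{Parikh images of grammars: complexity and applications}, Proc. 25th IEEE Symposium on Logic in Computer Science (2010), 80--89.

\bibitem{NSMN} Y. Nakamura, R. Sakamoto, T. Mase and J. Nakagawa, \emph{Coordination sequences of crystals are of quasi-polynomial type}, Acta Cryst. A77 (2021), 138--148.

\bibitem{SM} L. J. Stockmeyer and A. R. Meyer, \emph{Word problems requiring exponential time}, Proc. 5th ACM Symposium on Theory of Computing (1973), 1--9.

\end{thebibliography}

\end{document}
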